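# Quantization of Poisson and quasi-Poisson actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every proper Poisson action of a connected Poisson–Lie group can be quantized: the functions on the manifold deform to a module algebra over a quantum group that depends only on the Lie bialgebra. We also prove that every quasi-Poisson manifold with an invariant connection has an invariant star product that is associative up to an associator, and we classify these star products. This answers the closing question of Donin's paper on double quantization and proves the Enriquez–Etingof conjecture on quasi-Poisson manifolds.

## 1. Introduction

### 1.1. The problem

Let $k=\mathbb R$ or $\mathbb C$. Let $M$ be a $C^\infty$ manifold, a complex manifold or a smooth complex variety, and let $A$ be its algebra of functions. Tensors, connections and differential operators belong to the corresponding category. A finite-dimensional Lie algebra $\mathfrak g$ acts on $M$ by $x\mapsto x_M$.

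We identify $x_1\wedge\dots\wedge x_p$ with $\operatorname{Alt}(x_1\otimes\dots\otimes x_p)$, where $\operatorname{Alt}=\sum_\sigma\operatorname{sgn}(\sigma)\sigma$. In a Gerstenhaber algebra, $[a,bc]=[a,b]c+(-1)^{(|a|-1)|b|}b[a,c]$.

A *quasi-Lie bialgebra* structure on $\mathfrak g$ is a 1-cocycle $\delta:\mathfrak g\to\wedge^2\mathfrak g$ and an element $\varphi\in\wedge^3\mathfrak g$ with $\delta^2x=[x,\varphi]$ and $\delta\varphi=0$. Here $\delta$ is extended to an odd derivation of $\wedge\mathfrak g$. A bivector field $\pi$ on $M$ is *quasi-Poisson* if
$$[x_M,\pi]=\delta(x)_M,\qquad \tfrac12[\pi,\pi]=-\varphi_M .$$
For $\varphi=0$ this is a Poisson action of a Lie bialgebra. For $\delta=0$ it is, up to normalization, the structure studied in [Don, AKM, EE1].

A *quantization* of $(\mathfrak g,\delta,\varphi)$ is a quasi-Hopf deformation $(\mathcal H,\Delta,\varepsilon,\Phi)$ of $U\mathfrak g$ over $k[[\hbar]]$ with $\Phi\equiv1\bmod\hbar^2$, such that $(\Delta-\Delta^{op})/\hbar$ and $\operatorname{Alt}(\Phi)/\hbar^2$ reduce to $\delta$ and $\varphi$ [Dr].

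A *star product* is a formal deformation of the product of functions by bidifferential operators, with unit $1$. It is not assumed associative. An *$\mathcal H$-equivariant quantization* of $(M,\pi)$ is a star product with $f\star g-g\star f\equiv\hbar\pi(f,g)\bmod\hbar^2$, together with an action of $\mathcal H$ by series of differential operators, deforming the action of $U\mathfrak g$, such that
$$u1=\varepsilon(u),\qquad u(f\star g)=\sum u_{(1)}f\star u_{(2)}g,\qquad (f_1\star f_2)\star f_3=\sum\Phi_1f_1\star(\Phi_2f_2\star\Phi_3f_3).$$
The last identity is called *$\Phi$-associativity*.

For $\delta=0$, Donin asked whether an invariant $\Phi$-associative quantization exists whenever $M$ has an invariant connection [Don, Question 4.3]. Enriquez and Etingof conjectured that one exists when $M$ is a principal bundle [EE1, §4]. Some hypothesis is needed, by Fronsdal's example recalled there.

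### 1.2. Previous results

- Quasi-Lie bialgebras themselves can be quantized [EK1, EH2].
- For $\delta=\varphi=0$, Dolgushev [Dol] proved the equivariant form of Kontsevich's theorem [Ko], assuming an invariant connection. Momentum maps were added in [ENST].
- For nontrivial quantum groups, special families have been quantized. They include almost all brackets on semisimple orbits [Don], several classes of homogeneous spaces [EK2, EE2], and moduli spaces of flat connections [LS].
- Suppose $\delta=0$ and $\varphi$ comes from an $r$-matrix. Enriquez and Halbout [EH1] treated $M=G$, and Halbout [Ha2] treated principal bundles. Both results allow $\mathfrak g$ to be replaced by a formal deformation $\mathfrak g_\hbar$.
- Quasi-Poisson structures can be viewed as 1-shifted coisotropic structures [Sa], which Pridham [Pr] quantizes in a derived sense. This gives homotopy actions on possibly curved algebras, rather than module algebras.

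### 1.3. New results

**Theorem A.** *Every finite-dimensional quasi-Lie bialgebra has a quantization $\mathcal H$ with the following property. Let $(M,\pi)$ be any quasi-Poisson manifold for which there is a Lie subalgebra $\mathfrak k\subset\mathfrak g$ such that*

1. *$\mathfrak k$ preserves a connection on $TM$;*
2. *the cocycle $\delta|_{\mathfrak k}:\mathfrak k\to\wedge^2\mathfrak g$ is a coboundary;*
3. *$H^2(\mathfrak g,\mathfrak k;A)=0$.*

*Then $(M,\pi)$ has an $\mathcal H$-equivariant quantization.*

*If $\varphi=0$, then $\Phi=1$, so $\mathcal H$ is a Hopf algebra. If $\delta=0$, then $\mathcal H=U\mathfrak g[[\hbar]]$ with its undeformed product and coproduct. If in addition $\mathfrak k=\mathfrak g$, the action on $M$ is undeformed too.*

*If $s$ is an invariant Poisson bivector with $[\pi,s]=0$, the same holds over $k[[\hbar,t]]$, with commutator $\hbar\pi+ts$ modulo $(\hbar,t)^2$.*

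**Corollary 1.** *An $\mathcal H$-equivariant quantization exists in each of the following cases.*

(a) *The action integrates to a proper $C^\infty$ action of a connected group $G$, and $\delta$ integrates to a cocycle on $G$. This covers all proper Poisson actions of connected Poisson–Lie groups, in particular all their Poisson homogeneous spaces with compact stabilizer.*

(b) *The cocycle $\delta$ is a coboundary and $\mathfrak g$ preserves a connection. This covers all algebraic Poisson actions of reductive groups on smooth affine varieties.*

(c) *$\delta=0$ and $M$ is a $C^\infty$ principal bundle, or a holomorphic principal bundle over a Stein base. This is the Enriquez–Etingof conjecture.*

By an *associator* we mean an invariant element $\Phi\in1+\hbar^2U\mathfrak g^{\otimes3}[[\hbar]]$ satisfying the pentagon and counit identities.

**Theorem B.** *To each $\psi\in\hbar^2(\wedge^3\mathfrak g)^{\mathfrak g}[[\hbar]]$ one can assign an associator $\Phi_\psi$ so that the following hold.*

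(a) *Every associator is obtained from some $\Phi_\psi$ by an invariant twist $J\equiv1\bmod\hbar^2$.*

(b) *If $\mathfrak g$ preserves a connection on $M$, there is a bijection, preserving first-order brackets, between*

- *invariant series $\pi_\hbar=\hbar\pi+\cdots$ of bivector fields with $\frac12[\pi_\hbar,\pi_\hbar]=-\psi_M$, modulo invariant formal diffeomorphisms, and*
- *invariant $\Phi_\psi$-associative star products, modulo invariant equivalences.*

This gives the exact answer to Donin's question for an arbitrary prescribed $\Phi$: the bracket $\pi$ is quantizable if and only if it extends to such a series.

The extension condition cannot be omitted. Let $k^3$ act on itself by translations, and take $\Phi=\exp(\hbar^3e_1\otimes e_2\otimes e_3)$. Then $\varphi=0$, so $\pi=0$ is quasi-Poisson. But $\psi_M\ne0$, and all invariant bivectors commute. For simple Lie algebras and $\varphi\neq0$ the condition is automatic.

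**Corollary 2.**

(a) *Let $\mathfrak g$ be complex simple, $\delta=0$, and let $\Phi$ be any associator with classical limit $\varphi\neq0$. Every quasi-Poisson manifold with an invariant connection has an invariant $\Phi$-associative quantization. So does every pencil $(\pi,s)$ as in Theorem A. Thus Donin's necessary conditions (1.1) and (1.2) for one- and two-parameter quantization are sufficient on these manifolds, which include all semisimple orbits.*

(b) *Every coboundary Lie bialgebra is quantized by conjugating the coproduct of the undeformed algebra $U\mathfrak g[[\hbar]]$. This answers [Don, Question 2.1].*

(c) *For simple $\mathfrak g=\mathfrak{so}_n$ or $\mathfrak{sp}_{2n}$, the algebra $S\mathfrak g$ has a $U_\hbar(\mathfrak g)$-invariant quantization. This disproves the conjecture in [Don, Question 3.1].*

Apart from Corollary 2(a), we do not compare $\mathcal H$ with previously constructed quantizations.

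### 1.4. Method

A theorem of Tamarkin embeds the Lie algebra of any operad into a strict dg Gerstenhaber algebra, where the quasi-Poisson equations make sense (§2). We transport a solution from polyvector fields to the algebra attached to polydifferential operators, using an equivariant form of the construction of [DTT] (§§3–4). Eliminating the auxiliary variables leaves universal relations between a product and a family of operators. We show that these are exactly the axioms of a module algebra over a quasi-Hopf algebra (§5).

## 2. A Gerstenhaber algebra attached to an operad

Let $\mathcal P$ be a nonsymmetric operad, with arity $0$ allowed. Write $|a|$ for the arity of $a$, and grade $V=\bigoplus_n\mathcal P(n)$ by $\|a\|=|a|-1$.

The brace $a\{b_1,\dots,b_q\}$ is the sum of all ordered insertions of the $b_j$ into $a$. The sign is $(-1)^{\sum\|b_j\|i_j}$, where $i_j$ counts the inputs in front of $b_j$. Put $[a,b]=a\{b\}-(-1)^{\|a\|\|b\|}b\{a\}$. A *multiplication* is an element $m\in\mathcal P(2)$ with $[m,m]=0$.

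By the brace relations, every multilinear composite of braces is a linear combination of nested expressions such as $a\{b\{c\},e\}$. These are indexed by planar rooted trees.

Let $L(V)$ be the cofree conilpotent Lie coalgebra on $V$. It is spanned by the words $b_1|\cdots|b_q$ modulo shuffles. Elements of $V$ are called *letters*. The *components* of a map to $L(V)$ are its projections to $V$.

We use the following consequence of Etingof–Kazhdan dequantization.

**Theorem (Tamarkin [Ta]; see also [Hi, GH]).** *For every operad with multiplication, the Lie coalgebra $L(V)$ has a dg Lie bialgebra structure. The components $\ell_{p,q}$ of the bracket and $d_q$ of the differential, on words of the indicated lengths, are universal multilinear expressions in the braces, $[m,-]$ and $m\{-,-\}$. Moreover $\ell_{1,1}=[\,,]$, the map $d_1$ is the Hochschild differential, and $d_2$ induces the cup product on cohomology, up to sign.*

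The $\ell_{p,q}$ have degree $0$, so they involve only braces. Taking $m=0$, we obtain a natural graded Lie bialgebra $L(V)$ for every operad. Tamarkin's differential will be used only in the next proof.

**Lemma 1.** (a) *For $q\ge2$, the expression $\ell_{1,q}(a;b_1|\cdots|b_q)$ involves only trees in which $a$ has at least two children. In particular, for $X\in\mathcal P(1)$ the operator $\operatorname{ad}_X$ acts on words letter by letter.*

(b) *There is a constant $\kappa\ne0$ with $\ell_{1,2}(a;b|c)=\kappa\big(a\{b,c\}-(-1)^{\|b\|\|c\|}a\{c,b\}\big)$.*

*Proof.* (a) For $X\in\mathcal P(1)$, the map $[X,-]$ is a derivation of $\mathcal P$. Its letterwise extension $\nu_X$ is therefore a derivation of the bracket of $L(V)$, so $[\nu_X,\operatorname{ad}_Y]=\operatorname{ad}_{[X,Y]}$. The difference $\epsilon_X=\operatorname{ad}_X-\nu_X$ is the coderivation with components $\ell_{1,q}(X;-)$, $q\geq2$. It satisfies
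$$[\epsilon_X,\epsilon_Y]=\operatorname{ad}_{[X,Y]}-2\operatorname{ad}_{[X,Y]}+\nu_{[X,Y]}=-\epsilon_{[X,Y]}.$$

Assume the claim for lengths less than $q$. Then the left side kills words of length $q$, so $\ell_{1,q}([X,Y];-)=0$. Apply this in the free operad on unary $X,Y$ and on $b_j$ of large odd arity. There, the trees in which $a=[X,Y]$ has at most one child give linearly independent elements, and the other trees give zero. This proves the claim for $q$.

(b) The formula follows from (a) and antisymmetry. Suppose $\kappa=0$. In the endomorphism operad of $k[y]$, apply Tamarkin's differential to $[a,f|g]$, with $a$ unary and $f,g\in k[y]$. The derivation rule, projected to $V$, gives $a(fg)=a(f)g+fa(g)$. This fails for $a=\partial_y^2$. ∎

As in [Ha1], form the nonunital Gerstenhaber algebra
$$\mathbb G(V)=S^{\ge1}(L(V)[-1]).$$
A letter $a$ has degree $|a|$ in it. Elements of $S^j$ are said to have $j$ *factors*. The cobracket defines a differential $\partial$, which is a derivation of both the product and the bracket. We rescale it so that
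$$\partial(b|c)=-2\kappa(-1)^{\|b\|}\,b\cdot c .$$

The complex $(\mathbb G(V),\partial)$ depends only on the graded space $V$. By Koszul duality of the commutative and Lie operads, its cohomology is the space of letters. Let $p$ be the projection onto that space. Choosing contractions of the multilinear parts, equivariant for the symmetric groups, gives an operator $h$ with
$$\partial h+h\partial=1-p,\qquad h^2=ph=hp=0 .$$
The operator $h$ is natural in the graded space $V$. It lowers the number of factors by one, so it kills elements with one factor. By Lemma 1(a), $h$ and $p$ commute with $\operatorname{ad}_X$ for unary $X$.

Lemma 1(a) also gives the following.

**(N)** Let $\mu\in\mathcal P(2)$. If a graded subspace $V'\subset V$ is closed under braces, $[\mu,-]$ and $\mu\{-,-\}$, then $\mathbb G(V')$ is stable under $[\mu,-]$.

Now let $m$ be a multiplication and put $d=\partial+[m,-]$.

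**Lemma 2.** *The inclusion of the letters, with differential $[m,-]$, into $(\mathbb G(V),d)$ is a quasi-isomorphism. For closed letters $b,c$, the product $b\cdot c$ is cohomologous to $-(-1)^{|b||c|}m(b,c)$. The same holds for $V'$ as in* (N).

*Proof.* On the quotient by the letters, $dh+hd$ is the identity plus an operator that lowers the number of factors. It is therefore invertible, and the quotient is acyclic. For closed $b,c$,
$$d(b|c)=-2\kappa(-1)^{\|b\|}b\cdot c+\kappa\big(m\{b,c\}-(-1)^{\|b\|\|c\|}m\{c,b\}\big).\tag{1}$$
By homotopy commutativity of the cup product, the last term is cohomologous to $2\kappa\,m\{b,c\}$. ∎

In particular, writing $\sim$ for "cohomologous", closed unary letters satisfy
$$X\cdot Y\sim m(X,Y),\qquad X\cdot Y\cdot Z\sim-m(m(X,Y),Z).\tag{2}$$

## 3. Formality compatible with vector fields

### 3.1. The local statement

Let $n=\dim M$, $\mathcal O=k[y_1,\dots,y_n]$ and $W=\operatorname{Der}\mathcal O$. Let $T$ be the Gerstenhaber algebra of polynomial polyvector fields. Let $\mathcal D$ be the operad of polydifferential operators on $\mathcal O$, with its multiplication $m$.

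Let $D\subset\mathcal D$ consist of the operators that vanish whenever an argument is constant, with $D(0)=\mathcal O$. A subscript $+$ denotes the part of positive arity. Then
$$D=\mathcal O\oplus D_+\tag{3}$$
as complexes of $W$-modules. By (N), $\mathbb G(D)$ and $\mathbb G(D_+)$ carry the differential $d$.

Let $\Xi_j\subset L(D)$ be spanned by the words with $j$ letters in $W$ and all other letters in $\mathcal O$. Put $\Xi=\Xi_0\oplus\Xi_1$ and $E=S^{\geq1}(\Xi[-1])$. Define an algebra map $\rho:E\to T$ by $f\mapsto-f$ on $\mathcal O$, by $X\mapsto X$ on $W$, and by zero on longer words.

The next statement and its proof are adapted from [DTT].

**Proposition 3.** *$E$ is a dg Gerstenhaber subalgebra of $\mathbb G(D)$. Both maps $T\leftarrow E\to\mathbb G(D)$ are quasi-isomorphisms of dg Gerstenhaber algebras.*

*Proof.* Functions have $\|f\|=-1$, and no letter has lower degree. So the only higher component of the bracket on $\Xi$ that could be nonzero is $\ell_{1,2}(X;Y|f)$. It vanishes by Lemma 1. An element of $L(D)$ is determined by its cobracket and its projection to the letters. Induction on length, using the cocycle identity, now gives $[\Xi_i,\Xi_j]\subset\Xi_{i+j-1}$ for $i,j\le1$, with $\Xi_{-1}=0$.

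For the same degree reason, the only components of the coderivation $[m,-]$ on $\Xi$ are
$$f|g\mapsto2\kappa fg,\qquad f|X\mapsto2\kappa fX,\qquad X|f|g\mapsto\tau(X,f,g).$$
By universality, $\tau(X,f,g)=\alpha X(f)g+\beta fX(g)$ for constants $\alpha,\beta$. The identity $[m,[m,-]]=0$ gives
$$\pm\tau(X,f,g)u\pm\tau(fX,g,u)\pm\tau(X,fg,u)\pm\tau(X,f,gu)=0 .$$
For $g=u=1$, the left side is an odd multiple of $\alpha X(f)$. For $f=g=1$, it is an odd multiple of $\beta X(u)$. Hence $\tau=0$. Thus $E$ is a dg Gerstenhaber subalgebra and $\rho$ preserves brackets. By (1), $\rho$ is a chain map.

Grade $E=\bigoplus E_j$ by the number of letters in $W$. By what we just proved, $E_0$ and $E_1$ are the corresponding parts of the cobar–bar resolution of the commutative algebra $\mathcal O\oplus W[-1]$. So they resolve $\mathcal O$ and $W[-1]$.

Put $P=k\oplus E_0$ and $\mathcal O^+=k\oplus\mathcal O$. For $j\geq1$ the $P$-module $E_j=S^j_P(E_1)$ is semifree. It is therefore quasi-isomorphic to $S^j_{\mathcal O^+}(\mathcal O^+\otimes_PE_1)$. Since $W$ is projective over $\mathcal O^+\cong k\times\mathcal O$, the map $\mathcal O^+\otimes_PE_1\to W[-1]$ is a homotopy equivalence. Symmetric powers preserve homotopy equivalences, so $\rho$ is a quasi-isomorphism.

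Finally, by Lemma 2, the induced map $T=H(E)\to H(\mathbb G(D))=H(D)$ sends products of functions and vector fields to their cup products, up to sign. It is an isomorphism by the Hochschild–Kostant–Rosenberg theorem. ∎

### 3.2. Globalization

Fix a $\mathfrak k$-invariant connection $\nabla$. After symmetrizing, we may assume it is torsion-free.

Let $Z$ be a $W$-module with a compatible rational action of $GL_n$. Grade it by the weights of the Euler field. Call $Z$ *admissible* if $H^{>0}(W_{-1},Z)=0$, where $W_{-1}$ is the Lie algebra of constant vector fields.

All terms of the complexes in §3.1 are admissible. Indeed, $W$ acts letter by letter. As $W_{-1}$-modules, these terms are therefore sums of summands of sums of the modules $\mathcal O^{\otimes j}$, $j\ge1$. The Poincaré lemma applies to those.

Let $\Omega(M;Z)$ consist of the series $\sum_{w\ge w_0}\omega_w$, where $\omega_w$ is a differential form with values in the tensor bundle of a finite-dimensional $GL_n$-submodule of $Z$ of weight $w$. The formal exponential map of $\nabla$ gives the flat Fedosov connection (see [Dol])
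$$\nabla^F=-dx^i\partial_{y_i}+\nabla+\gamma .$$
Here $\gamma\in\Omega^1(M;W)$ has positive weights and depends naturally on $\nabla$. Let $Z(M)$ be the space of flat sections. Equivariant multilinear operations, and identities between them, pass from the modules $Z$ to the spaces $Z(M)$.

The term $-dx^i\partial_{y_i}$ of $\nabla^F$ computes $H(W_{-1},Z)$. For admissible $Z$, choose a $GL_n$-equivariant contraction of this complex onto $Z^{W_{-1}}$. The homotopy raises weight, and the remaining terms of $\nabla^F$ do not lower it. The perturbation lemma gives an isomorphism
$$\Omega^0(M;Z^{W_{-1}})\cong Z(M),\qquad v\mapsto v+\text{terms of higher weight}.\tag{4}$$

Taylor expansion identifies functions, vector fields, polyvector fields and polydifferential operators on $M$ with $\mathcal O(M)$, $W(M)$, $T(M)$ and $\mathcal D(M)$. Bijectivity follows from (4) by induction on the order, because the lowest-weight term of an expansion is the principal symbol. In particular, $\mathfrak g$ acts on every $Z(M)$ through the expansions $\hat x\in W(M)$ of the fields $x_M$.

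**Lemma 4.** *If $Z\to Z'$ is a quasi-isomorphism of complexes of admissible modules, then the cone of $Z(M)\to Z'(M)$ is $\mathfrak k$-equivariantly contractible.*

*Proof.* Let $C$ be the cone of $Z\to Z'$. The Koszul complex of $W_{-1}$ has finite length, so admissibility implies that $C^{W_{-1}}$ is acyclic. Choose a $GL_n$-equivariant contraction $\sigma$ of it.

Under (4), the differential of $C(M)$ becomes $d+d'$, where $d'$ raises weight. So $[d+d',\sigma]$ is invertible, and $\sigma[d+d',\sigma]^{-1}$ is a contraction. It is built naturally from $\nabla$. Hence it commutes with the Lie derivative $\mathcal L_x$ for $x\in\mathfrak k$.

It remains to check that $\mathcal L_x$ is the action of $\hat x$. On $\Omega^0(M;Z)$ we have $\mathcal L_x=\nabla^F_{x_M}+u_x$, where $u_x\in\Omega^0(M;W)$ is independent of $Z$. Since $x_M$ preserves $\nabla$, the operator $\mathcal L_x$ commutes with Taylor expansion of local functions. Thus $u_x\hat f=\hat x\hat f$ for all $f$, and $u_x=\hat x$. ∎

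A *$\mathfrak g$-algebra* will mean a dg Gerstenhaber algebra $B$ with a Lie homomorphism $x\mapsto x_B$ from $\mathfrak g$ to its closed elements of degree $1$. Let $C(B)$ be the total relative Chevalley–Eilenberg complex $(\wedge(\mathfrak g/\mathfrak k)^*\otimes B)^{\mathfrak k}$.

**Proposition 5.** *There are morphisms of $\mathfrak g$-algebras*
$$T(M)\longleftarrow E(M)\longrightarrow\mathbb G(D)(M)\longleftarrow B_+:=\mathbb G(D_+)(M).\tag{5}$$
*The first two induce isomorphisms on the cohomology of $C(-)$. The third induces an injection with cokernel $H(\mathfrak g,\mathfrak k;A)$.*

*Proof.* Filtering by exterior degree shows that $C(-)$ turns the maps of Lemma 4 into quasi-isomorphisms. Apply this to Proposition 3 and to the inclusions $D\to\mathbb G(D)$ and $D_+\to\mathbb G(D_+)$. Then use (3). ∎

## 4. The quasi-Poisson equation up to homotopy

Let $e_i$ be a basis of $\mathfrak g$, with structure constants $c_{ij}^l$ and dual basis $\theta^i$. Put $\Lambda=\wedge\mathfrak g^*$ and $\iota_i=\partial/\partial\theta^i$. Repeated indices are summed. In the exterior algebra on the $\theta^i$ and $e_i$, set
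$$\Theta=-\tfrac12\theta^i\theta^j[e_i,e_j]-\hbar\,\theta^i\delta(e_i)+\hbar^2\varphi,\qquad\Theta^i=\partial\Theta/\partial e_i .$$
Then
$$(\iota_i\Theta)\,\Theta^i=0 .\tag{6}$$
Indeed, the parts of (6) of degrees $3,2,1,0$ in $\theta$ are the Jacobi identity, the cocycle condition, $\delta^2x=[x,\varphi]$ and $\delta\varphi=0$.

We extend scalars to $k[[\hbar,t]]$, with maximal ideal $\mathfrak m$. Let $B$ be a dg Gerstenhaber algebra, and let $\xi\in\Lambda\otimes B$ have total degree $2$. Write $\Theta(\xi)$ for the result of substituting $\iota_i\xi$ for $e_i$. Define a polynomial map $F$ and its linearization by
$$F(\xi)=d\xi+\tfrac12[\xi,\xi]+\Theta(\xi),\qquad F'_\xi=d+[\xi,-]+\Theta^i(\xi)\,\iota_i .$$

Suppose $\xi=\Pi+\theta^ia_i$, and let $a$ be the multiplicative map $e_i\mapsto a_i$. Then $F(\xi)=0$ reads
$$[a_i,a_j]=c_{ij}^la_l,\qquad[a_i,\Pi]-da_i=\hbar\,a(\delta e_i),\qquad d\Pi+\tfrac12[\Pi,\Pi]=-\hbar^2a(\varphi).\tag{7}$$

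**Lemma 6.** $F'_\xi F(\xi)=0$.

*Proof.* Put $d_\xi=d+[\xi,-]$ and $F_0=d\xi+\frac12[\xi,\xi]$. Then $d_\xi F_0=0$ and $\iota_iF_0=-d_\xi\iota_i\xi$. Since $d_\xi$ is a derivation of the product, $d_\xi\Theta(\xi)+\Theta^i(\xi)\iota_iF_0=0$. The remaining term is
$$\Theta^i(\xi)\,\iota_i\big(\Theta(\xi)\big)=(\Theta^i\iota_i\Theta)(\xi)+\Theta^i(\xi)\Theta^j(\xi)\,\iota_i\iota_j\xi .$$
It vanishes by (6) and antisymmetry. ∎

Now assume that $\delta|_{\mathfrak k}=0$ and that $B$ is a $\mathfrak g$-algebra. For $x\in\mathfrak k$, let $L_x=[x_B,-]-\theta^j\iota_{[x,e_j]}$. Then $C(B)$ is the part of $\Lambda\otimes B$ killed by all $\iota_x$ and $L_x$.

A *solution in $B$*, relative to $\mathfrak k$, is an element
$$\xi\in\theta^i(e_i)_B+\mathfrak m\,C^2(B)[[\hbar,t]]$$
with $F(\xi)=0$.

The axioms and $\delta|_{\mathfrak k}=0$ imply that $\Theta$ is $\mathfrak k$-invariant. For any $\xi$ in the displayed affine space, differentiation gives
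$$\iota_xF(\xi)=L_x\xi=0,\qquad \iota_xF'_\xi+F'_\xi\iota_x=L_x .$$
So $F(\xi)$ lies in $C(B)[[\hbar,t]]$, and $F'_\xi$ preserves this space. Modulo $\mathfrak m$, the element $F(\xi)$ is zero and $F'_\xi$ is the differential $d_C$ of $C(B)$.

For $\lambda\in\mathfrak m\,C^1(B)[[\hbar,t]]$, the time-one flow of $\dot\xi=F'_\xi\lambda$ is called a *gauge transformation*. It preserves solutions. To see this, apply Lemma 6 to $\xi+\epsilon\lambda$, with $\epsilon$ a scalar of degree $1$. This shows that $F(\xi)$ obeys a homogeneous linear differential equation along the flow.

The $\theta$-free part of a solution is $d$-closed modulo $\mathfrak m^2$. Its class in $H^2(B)\otimes\mathfrak m/\mathfrak m^2$ is the *first-order class* of the solution. It is gauge invariant.

**Lemma 7.** *Let $\phi:B\to B'$ be a morphism of $\mathfrak g$-algebras that is surjective on $H^2C(-)$ and injective on $H^3C(-)$. Then every solution $\xi'$ in $B'$ is carried, by a convergent sequence of gauge transformations, to the image of a solution in $B$.*

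*Proof.* Suppose that $F(\xi)\equiv0$ and $\phi\xi\equiv\xi'$ modulo $\mathfrak m^q$. For $q=1$ we can take $\xi=\theta^i(e_i)_B$. Work modulo $\mathfrak m^{q+1}$.

By Lemma 6, $F(\xi)$ is $d_C$-closed. Its image is $-d_C(\xi'-\phi\xi)$, so it is exact. After correcting $\xi$ in order $q$, we may assume $F(\xi)=0$.

Now $\xi'-\phi\xi$ is closed, so it equals $\phi v+d_C\lambda$ with $v$ closed. Replace $\xi$ by $\xi+v$, and transform $\xi'$ by $-\lambda$. This completes the induction step. ∎

## 5. Construction of the quasi-Hopf algebra

### 5.1. Universal relations

In this section $\mathcal P(0)=0$, and $\mathbb G(V)$ carries the differential $\partial$. Write $F=\partial+N$ and $F'_\xi=\partial+N'_\xi$. For arbitrary $\mu\in\mathcal P(2)$ and $a_i\in\mathcal P(1)$, put
$$z=\mu+\theta^ia_i,\qquad N^0_z=[z,-]-\tfrac12c_{ij}^l\theta^i\theta^j\iota_l .$$

Following Kuranishi's method, consider the equation
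$$\xi=z-hN(\xi).\tag{8}$$
Modulo $\hbar$ it is solved by $z$, with linearization $1+hN^0_z$. The operator $hN_z^0$ lowers the number of factors, and this number is bounded by the degree. So $1+hN^0_z$ is invertible. Hence (8) has a unique solution $\xi_z\equiv z\bmod\hbar$. Define
$$\mathcal R(z)=pN(\xi_z)=\mathcal R_0+\theta^i\mathcal R_i+\tfrac12\theta^i\theta^j\mathcal R_{ij}.$$
In each order of $\hbar$, these are universal operadic polynomials in $\mu$ and the $a_i$. Modulo $\hbar$,
$$\mathcal R_0\equiv\mu\circ_1\mu-\mu\circ_2\mu,\qquad\mathcal R_i\equiv[a_i,\mu],\qquad\mathcal R_{ij}\equiv[a_i,a_j]-c_{ij}^la_l .$$

Put $\xi=\xi_z$. Applying $\partial$ to (8) gives $F(\xi)=\mathcal R+h\partial F(\xi)$. Lemma 6 gives $\partial F(\xi)=-N'_\xi F(\xi)$. Therefore
$$F(\xi_z)=(1+hN'_\xi)^{-1}\mathcal R,\qquad pN'_\xi(1+hN'_\xi)^{-1}\mathcal R=0 .\tag{9}$$
On letters, the operator in the second identity reduces to $N_z^0$ modulo $\hbar$. Thus
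$$[z,\mathcal R]-\tfrac12c_{ij}^l\theta^i\theta^j\iota_l\mathcal R=\hbar\,S(\mathcal R),\tag{10}$$
where $S$ is a series of operadic expressions, each linear in the components of $\mathcal R$.

Let $\Pi_z$ be the $\theta$-free part of $\xi_z$. It satisfies
$$\Pi_z=\mu-h\big(\tfrac12[\Pi_z,\Pi_z]+\hbar^2\varphi(\xi_z)\big).\tag{11}$$
Since $h[\mu,\mu]=0$, we get $\Pi_z\equiv\mu\bmod\hbar^2$. If $\varphi=0$, then $\Pi_z=\mu$.

### 5.2. A Poincaré–Birkhoff–Witt theorem

Let $\mathcal F$ be the free operad on $\mu$ and the $a_i$. Let $I\subset\mathcal F[[\hbar]]$ be the closed ideal generated by the components of $\mathcal R$. Set
$$\mathcal Q=\mathcal F[[\hbar]]/I,\qquad\mathcal H=\mathcal Q(1).$$
Let $\mu^{(q)}$ be the $q$-fold product bracketed to the right.

**Proposition 8.** *The algebra $\mathcal H$ is a topologically free deformation of $U\mathfrak g$. The map $\mathcal H^{\hat\otimes q}\to\mathcal Q(q)$, $u\mapsto\mu^{(q)}\circ u$, is bijective.*

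*Proof.* Order tree monomials by the number of vertices, and then path-lexicographically with $\mu<a_1<a_2<\cdots$ [BD, Ch. 3]. Work modulo a fixed power of $\hbar$, and declare monomials with a higher power of $\hbar$ to be smaller. This is a well-order compatible with composition.

The leading monomials of the relations are $a_ja_i$ for $j>i$, then $a_i\circ\mu$, and $\mu\circ_1\mu$. There are four kinds of overlap:

| Overlap | Its two reductions | Coefficient in (10) |
|---|---|---|
| $a_la_ja_i$, $l>j>i$ | $a_l\circ\mathcal R_{ij}$ and $\mathcal R_{jl}\circ a_i$ | $\theta^i\theta^j\theta^l$ |
| $a_ja_i\circ\mu$, $j>i$ | $a_j\circ\mathcal R_i$ and $\mathcal R_{ij}\circ\mu$ | $\theta^i\theta^j$ |
| $a_i\circ(\mu\circ_1\mu)$ | $a_i\circ\mathcal R_0$ and $\mathcal R_i\circ_1\mu$ | $\theta^i$ |
| $\mu\circ_1\mu\circ_1\mu$ | $\mu\circ_1\mathcal R_0$ and $\mathcal R_0\circ_1\mu$ | $1$ |

In each row, the indicated coefficient of (10) contains the two listed terms. All its other terms are multiples of relations with strictly smaller leading monomials. So every overlap is resolvable.

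By the diamond lemma, the irreducible monomials form a basis. They are the products $\mu^{(q)}$ with ordered monomials in the $a_i$ at the inputs. Now pass to the limit over the powers of $\hbar$. ∎

Define $\Delta$ and $\Phi$ by the following identities in $\mathcal Q$:
$$u\circ\mu=\mu\circ\Delta(u),\qquad\mu\circ_1\mu=(\mu\circ_2\mu)\circ\Phi .\tag{12}$$

**Proposition 9.** *These data quantize $(\mathfrak g,\delta,\varphi)$. If $\varphi=0$, then $\Phi=1$. If $\delta=0$, then $\mathcal H=U\mathfrak g[[\hbar]]$ with its undeformed product and coproduct.*

*Proof.* **Axioms.** We compare normal forms using Proposition 8. Rewriting $uv\circ\mu$ shows that $\Delta$ is multiplicative. Rewriting $u\circ(\mu\circ_1\mu)$ in two ways gives
$$(1\otimes\Delta)\Delta(u)\,\Phi=\Phi\,(\Delta\otimes1)\Delta(u).$$
Rewriting the left-bracketed fourfold product in two ways gives the pentagon identity.

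**Counit.** Let $s_j$ insert a formal unit $e$ into the $j$-th input of an element of $\mathcal F$, using the rules $a_ie=0$ and $\mu(e,-)=\mu(-,e)=\mathrm{id}$. The common kernel $\bar{\mathcal F}$ of the $s_j$ contains the $a_i$ and $[\mu,\mu]$, and it satisfies the hypothesis of (N). Solving (8) recursively shows that $\xi_z-\mu$ and $N(\xi_z)$ have coefficients in $\mathbb G(\bar{\mathcal F})$.

Thus the $s_j$ kill $\mathcal R$ and descend to $\mathcal Q$. Define $\varepsilon$ by $ue=\varepsilon(u)e$. Applying the $s_j$ to (12) gives the counit identities. An antipode exists for any quasi-bialgebra deformation of $U\mathfrak g$ [Dr, §1].

**Classical limit.** By (11), $\mathcal R_0\equiv\frac12[\mu,\mu]\bmod\hbar^2$, with equality if $\varphi=0$. So $\Phi\equiv1\bmod\hbar^2$, and $\Phi=1$ if $\varphi=0$.

In $\mathbb G(\mathcal Q)$, formed over $k[[\hbar]]$, we have $F(\xi_z)=0$ by (9). Divide the last two equations of (7) by $\hbar$ and $\hbar^2$, and reduce modulo $\hbar$. For the differential $\partial+[\mu,-]$, this gives
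$$\hbar^{-1}[a_i,\mu]\sim a(\delta e_i),\qquad\hbar^{-2}\mu^{(3)}\circ(\Phi-1)\sim-a(\varphi).\tag{13}$$
The Hochschild complex of $\mathcal Q/\hbar\mathcal Q$ is the cobar complex of $U\mathfrak g$, whose coboundaries are killed by $\operatorname{Alt}$. Lemma 2 and (2) now show that the classical limit is $(\delta,\varphi)$.

**The case $\delta=0$.** Let $I_0$ be the closed ideal generated by $[a_i,a_j]-c_{ij}^la_l$ and $[a_i,\mu]$. Modulo $I_0$, solve
$$\Pi=\mu-h\big(\tfrac12[\Pi,\Pi]+\hbar^2a(\varphi)\big).$$
The solution is $\mathfrak g$-invariant, because $\mu$ and $\varphi$ are invariant and $h$ is equivariant. So $\Pi+\theta^ia_i$ solves (8), and $\mathcal R_i,\mathcal R_{ij}\in I_0$.

These relations agree modulo $\hbar$ with the generators of $I_0$, and $\mathcal F[[\hbar]]/I_0$ is torsion-free. Hence $I_0\subset I+\hbar I_0$, and so $I_0\subset I$. By Proposition 8, the map $e_i\mapsto a_i$ is an isomorphism $U\mathfrak g[[\hbar]]\to\mathcal H$, and the $a_i$ are primitive. ∎

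## 6. Proof of Theorem A

Take $s=0$ if no second bracket is given.

**Step 1: twist.** Choose $r\in\wedge^2\mathfrak g$ so that $\delta'(x)=\delta(x)+[x,r]$ vanishes on $\mathfrak k$. Take $r=0$ if $\delta=0$. Put $\varphi'=\varphi+\delta r-\frac12[r,r]$. Then $(\mathfrak g,\delta',\varphi')$ is a quasi-Lie bialgebra [Dr].

Equations (7) imply $(d+[\Pi,-])a(r)=-\hbar\,a(\delta r)$. It follows that $\Pi\mapsto\Pi+\hbar\,a(r)$ is a bijection from the solutions of (7) for $(\delta,\varphi)$ to those for $(\delta',\varphi')$. In particular,
$$\hbar(\pi+r_M)+ts+\theta^i(e_i)_M$$
is a solution in $T(M)$ for $(\delta',\varphi')$, relative to $\mathfrak k$.

**Step 2: transport.** By Proposition 5, hypothesis 3 and Lemma 7, we can carry this solution along (5) to $B_+$, preserving its first-order class. The algebra $B_+$ lies in degrees $\ge1$, so the result has the form $\Pi'+\theta^ia'_i$.

Undo the twist. We obtain a solution $\xi$ in $B_+$ for $(\delta,\varphi)$, relative to the zero subalgebra. Its first-order class corresponds to $\hbar\pi+ts$.

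**Step 3: fix the gauge.** Suppose $h\xi\equiv0\bmod\mathfrak m^q$. Apply the gauge transformation with $\lambda=-h\xi$. Modulo $\mathfrak m^{q+1}$, this changes $\xi$ by $\partial\lambda$ plus terms with one factor. Since $h\partial\lambda=\lambda$, we now have $h\xi\equiv0\bmod\mathfrak m^{q+1}$. In the limit, $h\xi=0$.

**Step 4: read off the quantization.** The element $m+\xi$ satisfies $F=0$ in $(\mathbb G(\mathcal D_+)(M),\partial)$, and it is killed by $h$. Put
$$z=p(m+\xi)=\mu+\theta^ia_i .$$
The homotopy identity shows that $m+\xi$ satisfies (8). By uniqueness, $m+\xi=\xi_z$. Hence $\mathcal R(z)=pF(\xi_z)=0$.

Here $\mu$ is a star product on $M$, and the $a_i$ are series of differential operators that deform $(e_i)_M$ and kill $1$. Since they satisfy the relations of $\mathcal Q$, they define an action of $\mathcal H$. The identities (12) are the required equivariance and $\Phi$-associativity.

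By (11), $\mu-m$ represents the first-order class of $\xi$. By (2), the isomorphism $T^2(M)\cong H^2(D(M))$ takes $X\wedge Y$ to the class of $(f,g)\mapsto X(f)Y(g)$. It is compatible with restriction to open sets, so its inverse is skew-symmetrization. The commutator of $\mu$ is therefore $\hbar\pi+ts$ modulo $\mathfrak m^2$.

Finally, suppose $\delta=0$ and $\mathfrak k=\mathfrak g$. There is no twist, and every gauge parameter in Step 3 is invariant. So $\xi$ remains a solution relative to $\mathfrak g$, which gives $a_i=(e_i)_M$. ∎

## 7. Proof of Theorem B

Take $\delta=0$ and $\mathfrak k=\mathfrak g$, omit $t$, and replace $\hbar^2\varphi$ by $\psi$ in $\Theta$. Identity (6) still holds, so §§4–6 apply unchanged. Let $\Phi_\psi$ be the resulting associator.

**(a)** Suppose $\psi$ changes by $\hbar^q\chi$. The computation of (13), performed in order $q$, shows that $\mathcal R_0$ changes in that order by an element whose image in $\mathcal Q/\hbar\mathcal Q$ is cohomologous to $a(\chi)$. So the first change in $\Phi_\psi$ is $\hbar^q$ times a cocycle with alternation $\chi$.

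The normalized invariant cobar complex of $U\mathfrak g$ has cohomology $(\wedge\mathfrak g)^{\mathfrak g}$, detected by $\operatorname{Alt}$ [Dr]. Indeed, $U\mathfrak g\cong S\mathfrak g$ as coalgebras and $\mathfrak g$-modules, and the cobar complex of $S\mathfrak g$ contracts $GL(\mathfrak g)$-equivariantly onto $\wedge\mathfrak g$.

Now suppose $\Phi\equiv\Phi_\psi\bmod\hbar^q$, with $q\ge2$. By the pentagon identity, their difference in order $q$ is a cocycle in this complex. Change $\psi$ to make it a coboundary. Then remove it by an invariant twist $1+\hbar^qJ_q$. Induction on $q$ proves (a).

**(b)** We now have $C(B)=B^{\mathfrak g}$. A solution is an invariant $\Pi$ with $d\Pi+\frac12[\Pi,\Pi]+\psi_B=0$, and $\psi_B$ is central in the Lie algebra $B^{\mathfrak g}$. Gauge transformations give the usual action of the exponential group of $\hbar(B^1)^{\mathfrak g}[[\hbar]]$.

By Proposition 5, each arrow $\phi$ of (5) is an isomorphism on $H^jC(-)$ for $j\ge1$. By Lemma 7, it is surjective on gauge classes.

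Injectivity follows from the Goldman–Millson argument [GM]. Suppose that $e^\lambda\phi\Pi_1=\phi\Pi_2$, with $\lambda\equiv0$ and $\Pi_1\equiv\Pi_2$ modulo $\hbar^q$. The order-$q$ term of $\Pi_2-\Pi_1$ is closed and has exact image. So a gauge transformation of $\Pi_1$ removes it. The order-$q$ term of the new $\lambda$ is then closed, and equals $\phi v+dw$ with $v$ closed. Absorb $v$ into a gauge transformation of $\Pi_1$. Absorb $dw$ into $\exp(dw+[\phi\Pi_1,w])$, which fixes $\phi\Pi_1$ because $\psi$ is central. This increases $q$, and the process converges.

It remains to identify the gauge classes in $B_+$. By Steps 3 and 4, each class contains an element $\xi_z-m$, where $z=\mu+\theta^i(e_i)_M$ and $\mu$ is an invariant $\Phi_\psi$-associative star product.

Conversely, by Proposition 8, $\mathcal Q$ is presented by $I_0$ and the $\Phi_\psi$-associativity relation. So any such star product satisfies $\mathcal R(z)=0$, and gives a solution by (9).

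Finally, write a gauge transformation between two such solutions as $e^{\lambda_1}e^{\lambda_2}$, where $\lambda_2$ is a series of letters and $p\lambda_1=0$. The factor $e^{\lambda_2}$ is an invariant equivalence of star products. It commutes with $h$ and $p$, so it preserves the condition $h\xi=0$. The lowest term $\lambda$ of $\lambda_1$ must then satisfy $h\partial\lambda=0$. But $h\partial\lambda=\lambda$, so $\lambda_1=0$. Thus gauge equivalence of these solutions is exactly invariant equivalence of the star products. ∎

## 8. Proofs of the corollaries

**Corollary 1.** (a) Let $K\subset G$ be a maximal compact subgroup, with Lie algebra $\mathfrak k$. Averaging over $K$ gives hypotheses 1 and 2.

The complex $C(\mathfrak g,\mathfrak k;A)$ consists of the $G$-invariant $A$-valued forms on $G/K$. This space is diffeomorphic to a vector space, so it has a Poincaré homotopy operator $P$. Properness provides a cutoff function $c\in A$ with $\int_Gg\cdot c\,dg=1$, for left Haar measure. If $\omega$ is a closed invariant form of positive degree, then $\int_Gg\cdot(c\,P\omega)\,dg$ is an invariant primitive. So hypothesis 3 holds.

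(b) Take $\mathfrak k=\mathfrak g$. For a reductive group, complete reducibility makes every algebraic cocycle a coboundary. It also gives an invariant connection on any smooth affine $G$-variety.

(c) Invariant connections exist in local trivializations. They can be glued by a partition of unity on the base, or by Cartan's Theorem B. Now apply (b). ∎

**Corollary 2.** (a) The space $(\wedge^3\mathfrak g)^{\mathfrak g}$ is one-dimensional. By Theorem B(a), $\Phi$ is a twist of $\Phi_\psi$ with $\psi=u(\hbar)^2\varphi$ and $u=\hbar+O(\hbar^2)$. Substitute $u(\hbar)$ for $\hbar$ in the quantization given by Theorem A, and then twist. The further twist of [Don, §2.3] turns the result into an associative $U_\hbar(\mathfrak g)$-invariant product.

(b) We follow Donin's remark after his Question 4.3. Let $G$ act on itself by left translations, and let $\pi$ be the left-invariant bivector defined by $r$. It is quasi-Poisson for $(\mathfrak g,0,\frac12[r,r])$.

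The invariant star product of Corollary 1(c) is given by an element $J\in U\mathfrak g^{\otimes2}[[\hbar]]$ with $J-J^{21}\equiv\hbar r\bmod\hbar^2$. Its $\Phi$-associativity reads
$$(\Delta\otimes1)(J)\,(J\otimes1)=(1\otimes\Delta)(J)\,(1\otimes J)\,\Phi',$$
where $\Phi'$ is invariant. Hence $J^{-1}\Delta J$ is coassociative, and it quantizes the cobracket $x\mapsto[x,r]$.

(c) Let $G$ be the corresponding matrix group, acting on itself by conjugation. For an orthonormal basis $e_i$, the bivector $\frac12\sum e_i^R\wedge e_i^L$ is quasi-Poisson for $\delta=0$ and a nonzero invariant $\varphi$ [AKM].

The Cayley map $x\mapsto(1+x)(1-x)^{-1}$ is an equivariant birational map from $\mathfrak g$ to $G$. It pulls $e^L$ and $e^R$ back to the polynomial vector fields
$$\tfrac12(1+x)e(1-x)\qquad\text{and}\qquad\tfrac12(1-x)e(1+x).$$
So $\mathfrak g\cong\mathfrak g^*$ carries a polynomial quasi-Poisson bivector for the adjoint action. This action preserves the flat connection. Rescale the bivector and apply (a). ∎
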